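# Diffractive corrections in the trace formula for families of orbits bounded by obstacles of general shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the contribution to the trace formula of the $n$-th iterate of a family of periodic orbits whose frontier touches vertices, corners or curved obstacles. Kirchhoff's approximation is not used, and the results hold at real wave number $k$. The first diffractive correction depends only on the positions of the contacts. It is the same for all locally star-shaped obstacles, in particular for all convex ones, and it reduces to the formula of Bogomolny, Pavloff and Schmit in the polygonal case. The shape enters at the next order. A tangency of order $p$ gives a further term, smaller by a factor $k^{-1/(4p-2)}$, which we compute. For the Sinai billiard this yields a three-term formula for every repetition of a family running along a corridor.

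## 1. Introduction

Families of periodic orbits give the largest oscillating terms in the semiclassical level density $\rho(E)$ of a planar billiard [1]. A family ends where its orbits touch a vertex or an obstacle. The limiting orbit lies between light and shadow, where Keller's diffraction coefficient diverges, and its $n$-th iterate undergoes at least $n$ such diffractions.

Bogomolny, Pavloff and Schmit [2] evaluated this effect for polygons in Kirchhoff's approximation. For a family of primitive length $\ell$ with one vertex on its frontier, and with $E=k^2$ and $L=n\ell$, they found the correction

$$\rho(E)\leftarrow-\frac{\ell}{\pi k}\,C_n\cos kL,\qquad C_n=\frac1{8\pi}\sum_{j=1}^{n-1}\frac1{\sqrt{j(n-j)}}. \tag{1}$$

They also treated up to five unequally spaced vertices, and a frontier running partly along a wall. The approximation was later compared with an exactly solvable array of half-planes [3]. For a disk, Primack, Schanz, Smilansky and Ussishkin [4] developed a penumbra approximation and applied it to orbits with up to two diffractions. The shift of order $k^{-2/3}$ of the shadow of a single smooth obstacle is classical [5], and its forward scattering is understood rigorously [6].

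The published rigorous trace formulae closest to (1) concern conical singularities. Ford and Wunsch [7] exclude diffraction on the shadow boundary, Hillairet [8] allows one such diffraction, and Ford, Hassell and Hillairet [9] allow two. None of these covers a family tangent to a curved obstacle.

Here we prove the generalization of (1) to any finite number of contacts with locally star-shaped obstacles, with no smoothness assumption. We also obtain the next term when the contacts are tangencies. The proof has two parts. At imaginary wave number the coefficients are computed from Brownian loops [10]. Multiplier estimates of Morawetz–Ludwig type [11], with radial weights in the spirit of [12], then carry the result to real wave number. A link between imaginary wave numbers and the first singularity of a wave trace also appears in [13].

Section 2 states the result. Section 3 gives an exact expression for the multiple diffraction, Section 4 studies the field near a contact, and Section 5 sums over the diffractions. The coefficients are computed in Section 6 and specialized in Section 7. Four appendices contain the technical estimates.

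## 2. A family and its frontier

### 2.1 Geometry

Let $\Omega$ be an open oriented flat surface of finite area, with the Dirichlet Laplacian. One example is a torus with obstacles removed. Another consists of two copies of a billiard glued along their straight sides, with the vertices removed. An oriented family is a maximal cylinder of closed geodesics, with coordinates $x\in\mathbb R/\ell\mathbb Z$ and $0<y<w$. Its area is $\mathcal A=\ell w$.

The heat trace $\mathrm{Tr}\,e^{s\Delta}$ is an integral over Brownian loops. Let $Z_n(s)$ be the part due to loops freely homotopic to the $n$-th iterate of the family, and put

$$F_n(\kappa)=\int_0^\infty e^{-\kappa^2s}Z_n(s)\,\frac{ds}{s}.$$

Real wave numbers will correspond to $\kappa=-ik$.

These loops wind $n$ times around the annular cover of $\Omega$ associated with the family. On each edge of the cylinder, the points that do not belong to this cover form the *contact set* $S$. The complementary intervals are the *gaps*. Since the cover is an annulus, each gap cuts off a simply connected *pocket*. We make the following assumption on both edges.

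**(H)** The set $S$ is a finite union of points and segments. Near each end of a gap, the pocket is given in polar coordinates centred at that end by
$$r<r_0,\qquad -\Theta(r)<\theta<0,$$
with $\Theta>0$ nondecreasing. At the end of a segment, $\Theta\le\pi$. At an isolated contact, the functions $\Theta,\Theta'$ of the two adjacent pockets either are both infinite (a vertex) or satisfy $\Theta+\Theta'\le\pi$.

This holds for obstacles that are locally star-shaped with respect to the contact point, and so for any convex obstacle. For the third term we need more.

**(H$_p$)** In addition, for some $p\ge2$, each contact is a vertex, a corner (meaning $\Theta(0^+),\Theta'(0^+)>0$), or a tangency with
$$\Theta(r)\sim\Theta'(r)\sim p^{-1}(r/R_j)^{p-1}.$$
For $p=2$, $R_j$ is the radius of curvature. We set $R_j=0$ at vertices and corners.

### 2.2 Contribution of the family

Let $\mathsf B$ be a standard Brownian bridge on $[0,1]$, extended periodically, and let $\mathsf W$ be a two-sided Brownian motion. For each edge, let $S_n\subset\mathbb R/\mathbb Z$ be the set of values of $x/L$ at the contacts met along the $n$-th iterate. Define

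$$m=\mathbb E\max_{t\in S_n}\mathsf B(t),\qquad \Lambda=\sum_j\mathsf P_j\,R_j^{\frac{p-1}{2p-1}},$$
$$c_p=\mathbb E\max_{u\in\mathbb R}\Big(\mathsf W(u)-\frac{|u|^p}{p}\Big),\qquad q=\frac1{4p-2}.$$

Here $\mathsf P_j$ is the probability that the maximum over $S_n$ is attained at its $j$-th point. The two edges are labelled $\pm$.

**Main result.** *Assume* (H) *and fix $n$. There are $\delta>0$, $\kappa_0\ge1$ and a function $F_n^\flat$, analytic for $\mathrm{Re}\,\kappa\ge\kappa_0$, such that $F_n-F_n^\flat=O(e^{-\kappa(L+\delta)})$ for real $\kappa\to\infty$. Under* (H$_p$),

$$n\,e^{\kappa L}F_n^\flat=w\sqrt{\frac{\kappa}{2\pi L}}-\frac{m_++m_-}{\sqrt{2\pi}}-\frac{c_p(\Lambda_++\Lambda_-)}{\sqrt{2\pi L}}\,\kappa^{-q}+o(|\kappa|^{-q}), \tag{2}$$

*uniformly in the half-plane. Under* (H) *alone, the last two terms are replaced by $o(1)$.*

The corresponding part $\sigma_n$ of the wave trace $\mathrm{Tr}\cos t\sqrt{-\Delta}$ is defined by
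$$F_n^\flat=2\int_0^\infty e^{-\kappa t}\sigma_n(t)\,\frac{dt}{t}.$$
For $t<L+\delta$ it does not depend on the choice of $F_n^\flat$. Indeed, consider a polynomially bounded analytic function in the half-plane which is $O(e^{-\kappa T})$ on the real axis. By the Phragmén–Lindelöf and Paley–Wiener theorems, it is the Laplace transform of a distribution vanishing for $t<T$.

Let $\chi$ be a fixed smooth cut-off, supported in $|t-L|<\delta$ and equal to 1 near $L$. The contribution to the level density is $(\pi k)^{-1}\mathrm{Re}\int\chi\,\sigma_ne^{ikt}dt$. This is a convolution of $F_n^\flat$ with a Schwartz function along $\mathrm{Re}\,\kappa=\kappa_0$. Hence (2) gives, for real $k\to\infty$,

$$\boxed{\begin{aligned}\rho(E)\leftarrow{}&\frac{\mathcal A}{2\pi\sqrt{2\pi kL}}\cos\Big(kL-\frac\pi4\Big)-\frac{\ell}{\pi k}\,\frac{m_++m_-}{\sqrt{8\pi}}\cos kL\\&-\frac{\ell\,c_p(\Lambda_++\Lambda_-)}{2\pi\sqrt{2\pi L}\;k^{1+q}}\cos\Big(kL+\frac{\pi q}2\Big)+o(k^{-1-q}).\end{aligned}} \tag{3}$$

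Under (H) alone, the second line is $o(k^{-1})$. Since $q\to0$ as $p\to\infty$, this error cannot be improved by any fixed power of $k$.

## 3. Multiple diffraction along the frontier

In this Section $\kappa$ is real. We pass to the $n$-fold cover of the annulus, where $nF_n$ is the weight of the loops that wind once.

We use a standard rule for marked loops [10]. The factor $ds/s$ places the base point uniformly in time along the loop. If an excursion is marked, the base point can instead be placed uniformly in time within that excursion. Integrating over the base point then cancels this normalization, by the Markov property. So the weight of marked loops is the excursion kernel times the Green function of the rest of the path.

• We first separate the two edges. The loops that stay in the open cylinder are given by the method of images. For the loops that cross the cylinder, mark a crossing. The Green function of the remaining path is at most the planar one, $g(d)=K_0(\kappa d)/2\pi$, at the unfolded distance $d$. These loops therefore weigh $O(\kappa^Ce^{-\kappa\sqrt{L^2+4w^2}})$, and

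$$nF_n=\frac{w\kappa}{\pi}K_1(\kappa L)-\frac12e^{-\kappa L}+\mathcal T_++\mathcal T_-+O(e^{-\kappa(L+\delta)}). \tag{4}$$

Here $\mathcal T$ is the weight of the loops that touch the edge $y=0$, in the half-cylinder $y>0$ with the pockets of that edge attached.

• Unroll the edge. The gaps are $I_j=(x_j,x_j+\ell_j)$, with $x_{j+N}=x_j+L$. Let $G_j$ be the Green function of $-\Delta+\kappa^2$ in the half-plane with only the pockets $i\ge j$ attached. An excursion in the half-plane between two points of the edge at distance $u$ has the kernel

$$\mathcal K(u)=\frac{\kappa K_1(\kappa u)}{\pi u}=\int_0^\infty e^{-(\kappa+\mu)u}\,\omega(\mu)\,d\mu,\qquad \omega(\mu)=\frac{\sqrt{\mu(\mu+2\kappa)}}{\pi}. \tag{5}$$

Each loop lifts to a periodic path, which has a unique last exit from the gaps to the left of $x_0$. Marking the excursion that begins there gives

$$\mathcal T=\int_{x>x_0}dx\int_{x'<x_N}dx'\;\mathcal K(x+L-x')\,G_0(x',x).$$

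If $x'$ lies in a gap of index larger than $j$, decomposing at the last exit from $I_j$ gives

$$G_j(x',x)=G_{j+1}(x',x)+\int_{I_j}du\int_{u'>x_{j+1}}du'\,G_{j+1}(x',u')\,\mathcal K(u'-u)\,G_j(u,x).$$

Iterating this identity and inserting (5), we obtain the exact formula

$$e^{\kappa L}\mathcal T=\sum_{J}\int\prod_{i=1}^{r}M_{j_i}(\mu_i,\mu_{i-1})\,e^{-\mu_id_i}\,\omega(\mu_i)\,d\mu_i. \tag{6}$$

The sum is over the nonempty sets $J=\{j_1<\dots<j_r\}\subset\{0,\dots,N-1\}$, and $\mu_0=\mu_r$. The number $d_i\ge0$ is the distance from $I_{j_i}$ to $I_{j_{i+1}}$, with $j_{r+1}=j_1+N$.

To define $M_j$, translate the gap to $(0,l)$ and introduce two densities on the line $y=0$:

$$f=e^{-(\kappa+\mu)x}\ \ (x>0),\qquad h=e^{-(\kappa+\mu')(l-x)}\ \ (0<x<l).$$

Then $M_j(\mu',\mu)=e^{\kappa l}\langle h,G_jf\rangle$, where the bracket is bilinear.

## 4. Diffractive Green function near a contact

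### 4.1 Reduction to star-shaped domains

Extend each $\Theta$ as a constant for $r\ge r_0$. At the left and right ends of the gap, respectively, consider the domains

$$W_1=\{-\Theta(r)<\theta<\pi\},\qquad W_2=\{-\Theta(r)<\theta<\pi+\Theta'(r)\}.$$

They lie on the Riemann surface of the logarithm, and each is built from the flanks at its own end. In both, $\theta=0$ points into the gap. At the end of a segment we put $\Theta'=0$.

Fix smooth cut-offs, independent of $\kappa$, as follows.

- Write $f=f_1+f_2$, with supports in $x\le l/3$ and $x\ge l/4$.
- Write $h=h_1+h_2$, with supports in $x\le3l/4$ and $x\ge2l/3$.
- Let $\hat f_2$ be $f_2$ cut off slightly beyond $x=l$, and let $\hat h$ be $h$ cut off below $x=l/6$.

Let $v_1$ be the field of $f_1$ in $W_1$. Let $v_2,v_3$ be the fields of $h_2,\hat h$ in $W_2$. Define

$$e^{-\kappa l}M^\flat=\langle h_1,v_1\rangle+\langle\hat f_2,v_3\rangle+\int_{\mathcal B}\chi_0'(x)\,\xi(y)\,(v_2\partial_xv_1-v_1\partial_xv_2). \tag{7}$$

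Here $\mathcal B$ is a small box around $(l/2,0)$. The function $\chi_0$ decreases from 1 to 0 across it, and $\xi$ is a cut-off equal to 1 near $y=0$.

The function $M^\flat$ is analytic in $\mathrm{Re}\,\kappa\ge\kappa_0$. Put

$$a=(1+\mu)^{-1},\qquad a'=(1+\mu')^{-1},\qquad \epsilon=\log^{-3/2}(2+\mu/|\kappa|).$$

Appendix D shows that, for real $\kappa$,

$$|M-M^\flat|\lesssim e^{-\delta\kappa}\,aa'\epsilon. \tag{8}$$

Constants implied by $\lesssim$ may depend on the geometry and on $n$, but not on $\kappa,\mu,\mu'$.

### 4.2 Estimates for complex wave number

Each of $f_1,h_2,\hat h$ equals $e^{-(\kappa+\mu)r}$, or $e^{-(\kappa+\mu')r}$, times a cut-off on the ray $\theta=0$. We measure the reduced field $\phi=e^{\kappa r}v$ by

$$[\phi]=\int_{y=0,\ r\le R_0}|\phi|\,dx+\Big\|\sup_y|\phi|\Big\|_{L^2(dx),\,\mathcal B}+|\kappa|^{-1/4}\|\nabla\phi\|_{L^2(\mathcal B)},$$

where $R_0$ is fixed and exceeds $4L$. The following facts are proved in Appendices A–C, uniformly for $\mathrm{Re}\,\kappa\ge\kappa_0$.

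**(i)** $[\phi]\lesssim|\kappa|^{-1/2}a$. In $W_1$ the bound has an extra factor $\epsilon$.

**(ii)** Let $\mu\le|\kappa|^{1/2}$, $|\kappa|\to\infty$ and $\kappa'/\kappa\to1$. Then the first two terms of $[\phi_\kappa-\phi_{\kappa'}]$ are $o(|\kappa|^{-1/2}a)$. So is the integral of $e^{-2\kappa r}\phi(r,\pi)$ against a smooth compactly supported function.

**(iii)** Suppose $\Theta(r)\ge cr^{p-1}$ near $0$, with $p\ge3/2$, and put $r_*=|\kappa|^{-1/(2p-1)}$. Let $\phi^0$ be the reduced free-space field of the source cut off smoothly to $r\ge16r_*$. Then $[\phi-\phi^0]\lesssim r_*|\kappa|^{-1/2}$.

• We insert these facts in (7). After multiplication by $e^{\kappa l}$, the first two terms are bounded by $e^{-\mu'l/4}[\phi_1]$ and $e^{-\mu l/4}[\phi_3]$. Their only $\kappa$-dependent factor, apart from $\phi$, is the exponential $e^{-2\kappa r}$ on the part $x>l$, which (ii) covers.

The third term becomes

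$$\kappa\int_{\mathcal B}e^{-\kappa\Sigma}A\,\phi_1\phi_2+O(|\kappa|^{1/4}[\phi_1][\phi_2]).$$

Here $A$ is a fixed smooth function, and $\Sigma\ge0$ is the sum of the distances to the two ends of the gap, minus $l$. Thus $\partial_y\Sigma\asymp y$. One integration by parts in $y$ bounds the part $|y|>Y|\kappa|^{-1/2}$ by $CY^{-1/2}|\kappa|^{1/2}[\phi_1][\phi_2]$, for $Y\ge1$. On the remaining part $\kappa\Sigma=O(Y^2)$, and only the second terms of the seminorms are needed.

Taking $Y=1$ gives

$$|\kappa^{1/2}M^\flat|\lesssim aa'\epsilon. \tag{9}$$

Taking $Y$ large and using (ii) gives, for $\mu,\mu'\le|\kappa|^{1/2}$,

$$\kappa^{1/2}M^\flat_\kappa-\kappa'^{1/2}M^\flat_{\kappa'}=o(aa')\qquad(|\kappa|\to\infty,\ \kappa'/\kappa\to1). \tag{10}$$

• Suppose now that (iii) applies at both ends. We claim that

$$|\kappa^{1/2}M^\flat-M^0|\lesssim r_*(a+a'),\qquad M^0=\iint_{0<x<x'<l}\frac{e^{-\mu x-\mu'(l-x')}}{\sqrt{8\pi(x'-x)}}\,dx\,dx'. \tag{11}$$

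By (9) we may assume $\mu,\mu'\le1/r_*$. By (iii) the fields can then be replaced by free ones. The box integral equals the free pairing of its two sources, by Green's theorem, because the free fields are negligible where $\xi\ne1$ (Appendix C).

Each of the three terms now has the form $\int\Gamma(u)e^{\kappa u}g(|u|)\,du$, where $\Gamma$ is the correlation of the two amplitudes. For $u>0$,

$$e^{\kappa u}g(u)-(8\pi\kappa u)^{-1/2}=O\big(\min(|\kappa u|^{-1/2},|\kappa u|^{-3/2})\big).$$

For $u<0$ the kernel contains the factor $e^{2\kappa u}$, and we integrate by parts once. In the first two terms, $\Gamma$ has supremum and total variation $O(aa')$. In the third, $u\ge l/3$ and $\int|\Gamma|\lesssim aa'$.

Replacing the kernel by $(8\pi\kappa u)^{-1/2}1_{u>0}$ therefore costs $O(|\kappa|^{-1}aa')$. Removing the cut-offs at scale $r_*$ costs $O(|\kappa|^{-1/2}r_*(a+a'))$. Since $|\kappa|^{-1/2}\le r_*$, this proves (11).

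## 5. Summing over the diffractions

Let $Q(\kappa)$ be the right-hand side of (6) with $M$ replaced by $M^\flat$. Each $\mu_i$ occurs once as a first argument and once as a second argument. By (9), the integrand is dominated by a product of measures

$$d\Pi(\mu)=|\kappa|^{-1/2}|\omega(\mu)|\,a^2\epsilon\,d\mu.$$

Their mass is bounded, and $\Pi([A,\infty))\lesssim A^{-1/2}$ for $1\le A\le|\kappa|$. The factor $\epsilon$ ensures convergence for $\mu>|\kappa|$. It follows that, for $0<\eta\le1$,

$$\int\min\big(\eta,\ r_*(1+\mu)\big)\,d\Pi\lesssim(\eta r_*)^{1/2}. \tag{12}$$

We draw three conclusions.

• **Under (H).** The function $Q$ is analytic and bounded in the half-plane. By (8), $e^{\kappa L}\mathcal T-Q=O(e^{-\delta\kappa})$ for real $\kappa$, after decreasing $\delta$. We define $F_n^\flat$ by (4), dropping the error and replacing $\mathcal T_\pm$ by $e^{-\kappa L}Q_\pm$.

By (10) and the tail bound, $Q$ is *slowly varying*. This means that $Q(\kappa')-Q(\kappa)\to0$ as $|\kappa|\to\infty$ and $\kappa'/\kappa\to1$.

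• **Under (H$_p$).** Here $r_*^{1/2}=|\kappa|^{-q}$. Let $Q^0$ be the constant obtained from (6) by replacing $M$ by $M^0$ and $\omega$ by $\sqrt{2\mu}/\pi$. We have
$$\kappa^{-1/2}\omega=\pi^{-1}\sqrt{2\mu}\,\big(1+O(\mu/|\kappa|)\big),\qquad a+a'=aa'(2+\mu+\mu').$$
So (9), (11) and (12) give $|Q-Q^0|\lesssim r_*^{1/2}$.

Next compare $\kappa$ with $\kappa'$. The region where some $\mu_i>A/r_*$ contributes $O((r_*/A)^{1/2})$. Elsewhere both (10) and (11) apply, so (12) can be used with $\eta\to0$. Letting $A\to\infty$ afterwards, we find $Q(\kappa')-Q(\kappa)=o(r_*^{1/2})$. Hence $\kappa^q(Q-Q^0)$ is bounded and slowly varying.

• **Replacing a vertex by a slit.** A vertex and a perpendicular slit ($\Theta=\Theta'=\pi/2$) both satisfy (iii) with $p=3/2$. Their reduced fields therefore differ by $O(|\kappa|^{-1})$ in the seminorm. The replacement changes $\kappa^{1/2}M^\flat$ by $O(|\kappa|^{-1/2}(a+a'))$. By (9) and (12), it changes $Q$ by $O(|\kappa|^{-1/4})$, which is $o(|\kappa|^{-q})$.

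## 6. Value of the coefficients

• **Imaginary wave numbers.** Take $\kappa$ real and replace the vertices by slits. By (8), we may also reduce each pocket to a thin neighbourhood of its gap. By (H), the pockets are then disjoint subsets of the plane.

A loop of duration $s$ has the form
$$\big(x_0+Lt+\sigma\mathsf B'(t),\ y_0-\sigma\mathsf B(t)\big),\qquad 0\le t\le1,$$
where $\sigma=\sqrt{2s}$ and the two bridges are independent. Thus

$$\mathcal T=\int_0^\infty\frac{ds}{s}\,\frac{L}{4\pi s}\,e^{-\kappa^2s-L^2/4s}\,V(s). \tag{13}$$

Here $V$ is the mean, over the bridges and over $x_0$, of the measure of the set of $y_0$ for which the loop stays in the domain and touches the edge.

This set has measure at most $\sigma(\max\mathsf B-\min\mathsf B)$. Up to $O(\sigma^\infty)$, we may therefore assume that both bridges have increments at most $\sigma^{-\varepsilon}|t-t'|^{1/2-\varepsilon}$. A given abscissa is then crossed within time $O(\sigma^{1-\varepsilon})$ of its nominal time. This displacement changes the ordinate by $O(\sigma^{3/2-3\varepsilon})$.

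The loop touches the edge when $y_0\le\sigma\max\mathsf B$. To stay in the domain, it must pass above every point of $S$. Conversely, for small $\sigma$ it stays in the domain if it is above the edge on a fixed small neighbourhood of $S$.

The process $\mathsf B(t+u)-\mathsf B(u)$ is again a bridge, and $\mathbb E\,\mathsf B(u)=0$, so the shift by $x_0$ does not affect mean maxima. Also $\mathbb E\max\mathsf B=\sqrt{\pi/8}$. Shrinking the neighbourhood gives

$$V=\sigma\big(\sqrt{\pi/8}-m\big)+o(\sigma).$$

Under (H$_p$), the obstacle near a tangency lies between two profiles $y=-(1\pm\varepsilon')|x-x_j|^p/(pR_j^{p-1})$. The threshold value of $y_0$ is then bracketed by

$$\max_j\max_u\Big[\sigma\mathsf B(t_j+u)-(1\pm\varepsilon')\frac{|Lu|^p}{pR_j^{p-1}}\Big]+O(\sigma^{3/2-3\varepsilon}),$$

where $t_j$ is the nominal time of the $j$-th contact. At a corner or slit, use $u=0$ for the lower bound and an arbitrarily small $R_j$ for the upper bound.

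Rescale $u$ by $(\sigma R_j^{p-1}/L^p)^{2/(2p-1)}$. Conditionally on the values $\mathsf B(t_j)$, the rescaled increments converge to independent two-sided Brownian motions. The rescaled maxima have uniformly bounded second moments, by Gaussian tail bounds. The index maximizing $\mathsf B(t_j)$ is almost surely unique. (For a single parabolic maximum this is the mechanism of [14].) Since $2p/(2p-1)<3/2$, letting $\varepsilon'\to0$ gives

$$V=\sigma\big(\sqrt{\pi/8}-m\big)-\big(c_p\Lambda+o(1)\big)\,(\sigma^2/L)^{p/(2p-1)}.$$

In (13) the first term can be integrated exactly. The second is evaluated by Laplace's method at $\sigma^2=L/\kappa$. For real $\kappa$ we obtain

$$Q=\frac14-\frac m{\sqrt{2\pi}}-\frac{c_p\Lambda+o(1)}{\sqrt{2\pi L}}\,\kappa^{-q}. \tag{14}$$

Under (H) alone, the last term is replaced by $o(1)$. In particular, under (H$_p$), $Q^0=\tfrac14-m/\sqrt{2\pi}$.

• **Real wave numbers.** Lindelöf's theorem states that a bounded analytic function in a half-plane, with a limit along the real axis, has that limit uniformly in each sector $|\arg\kappa|\le\pi/2-\eta$.

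If the function is also slowly varying, compare its values at $\kappa$ and $\kappa+\eta|\kappa|$ and let $\eta\to0$. The limit is then uniform in the whole half-plane.

By Section 5, this applies to $Q$ under (H) and to $\kappa^q(Q-Q^0)$ under (H$_p$). So (14) holds uniformly in the half-plane. Inserting it in (4) proves (2).

## 7. Polygons and the Sinai billiard

• For exchangeable increments, the Kac–Spitzer formula [15] reads
$$\mathbb E\max(0,X_1,\dots,X_{n-1})=\sum_{j=1}^{n-1}\frac{\mathbb EX_j^+}{j},$$
where the $X_j$ are the partial sums. With one contact per period, take $X_j=\mathsf B(j/n)$. Then

$$m=\frac1{\sqrt{2\pi}}\sum_{j=1}^{n-1}\frac{n-j}{n\sqrt{j(n-j)}}=\sqrt{8\pi}\,C_n.$$

So (3) contains (1), and shows that $C_n$ is the same for a vertex, a screen, a disk or any other convex obstacle.

If $n=1$ and $S$ is a segment of length $\alpha L$, the continuum limit of the same formula gives
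$$m=\frac{\sqrt{\alpha(1-\alpha)}+\arcsin\sqrt\alpha}{\sqrt{2\pi}}.$$
This reproduces the coefficient found in Section 4 of [2].

• Consider a torus with finitely many disjoint convex obstacles having interior points. Its wave trace is a sum of components indexed by lattice vectors $v$. These are the Fourier coefficients of the Bloch wave trace with respect to the quasi-momentum.

Suppose that no line parallel to $v$ avoids the interiors of the obstacles while touching obstacles on both sides. Then a loop of displacement $v$ that stays in a thin band is homotopic to an iterate of a corridor family. All other loops weigh $O(e^{-\kappa(|v|+\delta)})$. By the uniqueness noted in Section 2.2, the $v$ component near $t=|v|$ is the sum of the contributions (3) of these corridors.

For the Sinai billiard with one disk of radius $R$ per cell, each oriented corridor gives, for every $n$,

$$\begin{aligned}\rho(E)\leftarrow{}&\frac{\mathcal A\cos(kL-\pi/4)}{2\pi\sqrt{2\pi kL}}-\frac{2\ell\,C_n}{\pi k}\cos kL\\&-\frac{c_2\,\ell R^{1/3}}{\pi\sqrt{2\pi L}\;k^{7/6}}\cos\Big(kL+\frac\pi{12}\Big)+o(k^{-7/6}).\end{aligned}$$

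The constant $c_2=0.9961930199\ldots$ is computed in [16]. Its value agrees with the coefficient of the shadow shift of a single cylinder [5].

## 8. Conclusion

The first diffractive correction to a family depends only on where its frontier is touched. The shape of the obstacles first appears in the third term of (3). That term is $k^{-1/6}$ times the second for ordinary tangencies, so it decays much more slowly than the Keller terms of a polygon.

The results hold for fixed $n$ and Dirichlet conditions, and they concern the homotopy class of the family. In a polygon, paths that pass on the other side of a vertex, or wind around it, belong to other classes. These classes must be added separately, and we have not estimated them. Uniformity in $n$ is also left open.

## Appendix A

This Appendix contains the multiplier estimates in $W=W_1$ or $W_2$. Integrals without a stated measure are taken with respect to area.

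Let $(-\Delta+\kappa^2)v=f$, and put $\phi=e^{\kappa r}v$, $\tilde f=e^{\kappa r}f$, $T=\partial_r+1/(2r)$ and $\lambda=\mathrm{Re}\,\kappa\ge1$. Then

$$-\Delta\phi+2\kappa T\phi=\tilde f. \tag{A1}$$

It suffices to treat smooth sources, and smooth bounded $\Theta,\Theta'$ that vanish near $r=0$. The general case follows by increasing exhaustion of $W$, since the resolvents converge strongly and the constants below are uniform. The Agmon bound $e^{(\lambda-1/4)r}v\in H^1$ removes the terms at infinity.

• Multiply (A1) by $r\gamma(r)\overline{T\phi}$, with $\gamma\ge0$, and take the real part. The boundary term is nonnegative, because $\partial_r$ points into $W$ or is tangent to its boundary. We obtain

$$\int\frac\gamma2|\phi_r|^2+\frac{\gamma-r\gamma'}{2r^2}|\phi_\theta|^2+r\Big(2\lambda\gamma+\frac{\gamma'}2\Big)|T\phi|^2-\frac{\gamma'}{8r}|\phi|^2\le\mathrm{Re}\int r\gamma\tilde f\,\overline{T\phi}. \tag{A2}$$

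Fix a scale $b$ with $|\kappa|^{-1}\lesssim b\lesssim1$. Put $\nu=|\kappa|b$ and

$$\beta=\exp\Big(-r-\sqrt{r+b}+\frac b{r+b}\Big),\qquad \frac{|\beta'|}\beta=1+\frac1{2\sqrt{r+b}}+\frac b{(r+b)^2}.$$

Define

$$D=b\!\int\! e^{-r}|\nabla\phi|^2,\quad P=\!\int\!|\beta'||\phi|^2,\quad P_\theta=\!\int\!|\beta'||\phi_\theta|^2,\quad P_r=\!\int\! r\beta|T\phi|^2.$$

The choice $\gamma=e^{-r}$ in (A2) gives $D\le2b\,|\int re^{-r}\tilde f\,\overline{T\phi}|$.

For $\gamma=r\beta$, an integration by parts turns the left side of (A2) into
$$\int\Big(r\beta+\tfrac12r^2\beta'+2\lambda r^2\beta\Big)|T\phi|^2+\tfrac12P_\theta-\tfrac18P.$$
The bracket is at least $r\beta/2$. Hence $P_r+P_\theta\le P/4+2|\int r^2\beta\tilde f\,\overline{T\phi}|$.

Finally, multiply (A1) by $\beta\bar\phi/\kappa$ and take the real part. Since $\mathrm{Re}(1/\kappa)\ge0$ and $|\beta'|\lesssim e^{-r}/b$, we get

$$P\le\frac2{|\kappa|}\Big|\int\beta\tilde f\bar\phi\Big|+C\nu^{-2}D. \tag{A3}$$

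Therefore $\mathcal E=D+P_r+P_\theta+\nu P$ satisfies

$$\mathcal E\lesssim b\Big|\int re^{-r}\tilde f\,\overline{T\phi}\Big|+\Big|\int r^2\beta\tilde f\,\overline{T\phi}\Big|+b\Big|\int\beta\tilde f\bar\phi\Big|. \tag{A4}$$

• Extend $\phi$ by zero. Then $\sup_\theta|\phi|^2\le\|\phi\|_{L^2(d\theta)}\|\phi_\theta\|_{L^2(d\theta)}$, and the Cauchy–Schwarz inequality gives

$$\int_0^{2b}\sup_\theta|\phi|\,dr\lesssim b^{1/2}(PD)^{1/4},\qquad \int_{2b}^{R_0}\sup_\theta|\phi|\,dr\lesssim(PP_\theta)^{1/4}. \tag{A5}$$

The second bound uses $1/(r|\beta'|)\lesssim r^{-1/2}$ on its range. On $\mathcal B$ we have $\|\phi\|^2\lesssim P$ and $\|\nabla\phi\|^2\lesssim\mathcal E$. So the first two terms of $[\phi]$ are $O((P\mathcal E)^{1/4})$, and $[\phi]\lesssim\nu^{-1/4}\mathcal E^{1/2}$.

Call $\tilde f$ an *elementary source of scale $b$* if $\Phi=r\tilde f$ is supported in $b/2\le r\le2b$ and $\int(|\Phi|+b|\partial_r\Phi|)\,d\theta\le1$. Multiples of $\delta(\theta)$ are allowed.

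After an integration by parts in $r$, the right side of (A4) is then $O(b\int_0^{2b}\sup_\theta|\phi|\,dr)$. By (A5) this is $O(b^{3/2}\nu^{-1/4}\mathcal E^{1/2})$. Hence

$$\mathcal E\lesssim\mathcal E_0=b^3\nu^{-1/2},\qquad[\phi]\lesssim b\,|\kappa|^{-1/2}. \tag{A6}$$

For a square-integrable source, take $b=1/|\kappa|$ and apply Cauchy–Schwarz in (A4). This gives

$$[\phi]\lesssim\big\|(r+|\kappa|^{-1})^{3/2}e^{-r/4}\tilde f\big\|_{L^2}. \tag{A7}$$

For $r\gtrsim1/|\kappa|$, the sources of Section 4 are dyadic sums of elementary sources, with coefficients $O((1+\mu b)^{-3})$. Thus (A6) gives (i) for this part. The rest is treated in Appendix B.

• For (ii), take an elementary source and put $\eta=|\kappa/\kappa'-1|$. The difference $u=\phi_\kappa-\phi_{\kappa'}$ solves (A1) with the source $(1-\kappa/\kappa')(\Delta\phi_{\kappa'}+\tilde f)$. Insert this in (A3) and integrate the Laplacian by parts. By (A5) and (A6),

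$$\nu P(u)\lesssim(\eta+1/\nu)\,\mathcal E_0.$$

The first two terms of $[u]$ are therefore $O((\eta+1/\nu)^{1/4}b|\kappa|^{-1/2})$.

Next, the $H^1$ norm of $\phi$ on an upper half-disk is $O(b\nu^{-1/4})$, which bounds its trace in $H^{1/2}$. A truncation of $e^{-2\kappa r}1_{r>0}$ has $H^{-1/2}$ norm $O(|\kappa|^{-1/2})$. Their pairing is thus $O(\nu^{-1/4}b|\kappa|^{-1/2})$.

The scales $b\ge|\kappa|^{-3/4}$ have $\nu\to\infty$. The smaller scales contribute $O(|\kappa|^{-5/4})$ in total, which is $o(|\kappa|^{-1/2}a)$. This proves (ii).

## Appendix B

Here we treat the part of a source that lies in $r\le1/(4|\kappa|)$. Let $v^{\rm loc}$ be its field in $W\cap\{r<1/|\kappa|\}$ with Dirichlet conditions, and rescale this radius to 1.

The Dirichlet spectrum of this region lies above $j_{0,1}^2>1$, where $j_{0,1}$ is the first zero of $J_0$. By the Neumann series and domain monotonicity, its Green function is dominated in modulus by that of $-\Delta-1$ in a larger region. We use $\{r<1,\ \theta\in\mathbb R\}$ for $W_2$ and $\{r<1,\ \theta<\pi\}$ for $W_1$.

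For a source at $(r',0)$, these two majorants are

$$\frac1\pi\int_0^\infty\mathcal G_\tau\cos\tau\theta\,d\tau,\qquad \frac2\pi\int_0^\infty\mathcal G_\tau\sin\tau(\pi-\theta)\,\sin\tau\pi\,d\tau,$$

where

$$\mathcal G_\tau=J_\tau(r_<)J_\tau(r_>)\int_{r_>}^1\frac{dt}{tJ_\tau(t)^2}\lesssim\Big(\frac{r_<}{r_>}\Big)^{\tau}\min\Big(\frac1\tau,\ \log\frac1{r_>}\Big).$$

The bound follows from $J_\tau(t)\asymp(t/2)^\tau/\Gamma(\tau+1)$ for $t\le1$.

By Plancherel's theorem, the $L^2$ norm of the majorant on $1/2<r<1$ is $O(1)$ for $W_2$ and $O(|\log r'|^{-3/2})$ for $W_1$. Its integral along the line $y=0$ obeys the same bounds, as one sees by splitting the integral at $r=\sqrt{r'}$.

Return to the original units. Let $\chi_1$ be a radial cut-off that varies inside this annulus. The field of our source is $\chi_1v^{\rm loc}$ plus the field of $f'=[\Delta,\chi_1]v^{\rm loc}$. Caccioppoli's inequality gives $\|f'\|_{L^2}\lesssim|\kappa|a$, with an extra factor $\epsilon$ in $W_1$. Now (A7) completes the proof of (i).

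The same bounds show that a source of bounded density in this region contributes $O(|\kappa|^{-3/2})$ to $[\phi]$.

## Appendix C

We prove (iii). By Appendices A and B, the part of the source at $r\lesssim r_*$ contributes $O(r_*|\kappa|^{-1/2})$.

Choose $\vartheta(r)=c_1r^{p-1}/(1+r^{p-1})$ smaller than $\Theta(r)$ and than 1. Let $\zeta$ be a product of cut-offs in $\theta/\vartheta(r)$ and $r/r_*$. It equals 1 for $|\theta|\le\vartheta/2$, $r\ge2r_*$, and is supported in $|\theta|\le\vartheta$, $r\ge r_*$.

The reduced field of the remaining source is $\zeta\phi^0$ plus the solution of (A1) with

$$\tilde f=(\Delta\zeta)\phi^0+2\nabla\zeta\cdot\nabla\phi^0-2\kappa\zeta_r\phi^0.$$

A dyadic piece $\varphi_b$ of the source, with $b\ge32r_*$, has the reduced free field

$$\phi_b^0(z)=\int e^{-\kappa\Sigma}\,\mathfrak g(d)\,\varphi_b(x')\,dx',\qquad\Sigma=d+x'-r\ge0.$$

Here $(d,\alpha)$ are the polar coordinates of $z-(x',0)$, and $\mathfrak g=e^{\kappa d}g$ satisfies $|d^j\mathfrak g^{(j)}|\lesssim|\kappa d|^{-1/2}$. We have $\partial_{x'}\Sigma=1-\cos\alpha$ and $\partial_{x'}\alpha=\sin\alpha/d$. Each integration by parts in $x'$ therefore gains a factor $Y^{-1}$, where

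$$Y=|\kappa|\alpha^2d_0,\qquad d_0=\min(b,d).$$

Put $r_+=\max(r,b)$. On the support of $\nabla\zeta$, for $r\le R_0$, we claim that $Y\gtrsim(r_+/r_*)(b/d_0)$. There are three cases, in each of which we use $|\kappa|r_*^{2p-1}=1$ and $2p-2\ge1$.

- If $r\le b/4$, then $|\alpha|\asymp1$ and $Y\asymp|\kappa|b$.
- If $r>b/4$ and $d\ge b$, then $|\alpha|\ge|\theta|\asymp\vartheta$, so $Y\gtrsim|\kappa|b\vartheta^2$.
- If $r>b/4$ and $d<b$, then $r\asymp b$ and $|\alpha|\ge|y|/d$, so $Y\gtrsim|\kappa|b\vartheta^2\,b/d$.

Each derivative $r\partial_r$ or $\vartheta\partial_\theta$ costs at most $CYr_+/d_0\lesssim Y^2$. The prefactor $b|\kappa d|^{-1/2}$ is $O((r_*/|\kappa|)^{1/2}Y^{1/2})$. Hence, for every $N$,

$$|(r\partial_r)^i(\vartheta\partial_\theta)^j\phi_b^0|\le C_{N,i,j}\,(r_*/|\kappa|)^{1/2}\,(r_*/r_+)^N.$$

We also have $|\Delta\zeta|+|\kappa\zeta_r|\lesssim(r\vartheta)^{-2}(r/r_*)^{2p-1}$. The angular width of the support is $O(\vartheta)$, and $r_*\vartheta(r_*)\asymp(r_*/|\kappa|)^{1/2}$.

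It follows that the part of $\tilde f$ coming from $\varphi_b$ and located at a dyadic scale $b'\gtrsim r_*$ is an elementary source multiplied by $O((r_*/\max(b,b'))^3)$. Summing (A6) over $b$ and $b'$ gives $O(r_*|\kappa|^{-1/2})$.

In the remaining regions $Y\gtrsim|\kappa|r_*\ge|\kappa|^{1/2}$. These are the support of $\nabla\zeta$ for $r\ge R_0$, the half-line $x\le2r_*$, and the points of the strip containing $\mathcal B$ that are at a fixed distance from $y=0$. There $\phi^0$ and its derivatives are $O(|\kappa|^{-\infty})$, up to powers of $r$. The residual at $r\ge R_0$ is thus negligible by (A7), and so is $[(1-\zeta)\phi^0]$. This proves (iii).

## Appendix D

We prove (8), with $\kappa$ real. Away from its right end, a thin neighbourhood of the gap is isometric to a part of $W_1$. Away from its left end, it is isometric to a part of $W_2$. For a cut-off $\xi_1$ supported in the first region,

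$$G_jf_1=\xi_1v_1+G_j[\Delta,\xi_1]v_1,$$

and the same identity holds in the second region.

Taking $\xi_1=1$ near $[0,3l/4]$ gives the first term of (7) from $\langle h_1,G_jf_1\rangle$. The second term comes from $\langle h,G_jf_2\rangle$ in the same way.

For $\langle h_2,G_jf_1\rangle$, take $\xi_1=\chi_0(x)\xi(y)$ near $\mathcal B$, and then replace $G_jh_2$ by $v_2$. This leaves $\int v_2\,\xi\,[\Delta,\chi_0]v_1$, which is the third term after one integration by parts.

Every discarded term pairs a field emitted by a part of $f$ with a field emitted by a part of $h$. The pairing is over a set $Z$ where a cut-off varies or where a source has been dropped. This set lies a fixed distance from the gap, beyond the detector, or behind the source. For some $\delta>0$, any path from a source point $x$ through $Z$ to a detector point $x'$ therefore has length at least $x'-x+2\delta$.

Consequently the 1-Lipschitz functions
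$$\Phi_1=\inf_x\big(x+\mathrm{dist}(x,\cdot)\big),\qquad \Phi_2=\inf_{x'}\big(\mathrm{dist}(\cdot,x')+l-x'\big)$$
satisfy $\Phi_1+\Phi_2\ge l+2\delta$ on $Z$. The infima are over the supports of the relevant parts of $f$ and $h$. In any of our domains, Agmon's estimate reads

$$\|e^{(\kappa-1)\Phi}Gf\|_{H^1}\lesssim\kappa^C\|e^{(\kappa-1)\Phi}f\|_{H^{-1}}.$$

Before applying it, replace the parts of the sources at $r\le1/(4\kappa)$ by the sources $f'$ of Appendix B. The local terms $\chi_1v^{\rm loc}$ are identical in the exact and the model domains. The weighted norms of the two sources are then $O(\kappa^Ca\epsilon)$ and $O(\kappa^Ca')$. Each discarded term is therefore $O(\kappa^Ce^{-\kappa(l+2\delta)}aa'\epsilon)$, which proves (8).
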